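\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\aOT}{\alpha_{\mathrm{OT}}}
\newcommand{\DOT}{\mathbb{D}_{\mathrm{OT}}}
\newcommand{\COT}{C_{\mathrm{OT}}}
\newcommand{\lcan}{\lambda_{\mathrm{can}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{corIntro}{Corollary}
\newtheorem{questionIntro}[corIntro]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
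\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarkIntro}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The critical size of an overtwisted convex hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine when the product of the standard overtwisted disk with
  a cube is an overtwisted hypersurface.  In every dimension this
  happens precisely if the square factors of the cube have area larger
  than $2\pi \max_{[0,\pi]} r\sin r = 11.43\ldots$.  Up to this value,
  even the product of the whole overtwisted $\RR^3$ with the cube is
  tight.  This gives the optimal constant in a theorem of Chiang and
  Niederkrüger-Eid and answers a question of del~Pino and Nakamura.

  We also find the critical area for every other contact form on the
  overtwisted disk, and we give criteria for shapes other than the
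  cube.
\end{abstract}

\maketitle

Overtwisted contact structures satisfy an $h$-principle, by the work of
Eliashberg \cite{El} in dimension~$3$ and of Borman--Eliashberg--Murphy
\cite{BEM} in general.  From dimension~$5$ on, recognizing them is a
quantitative problem.  The product of an overtwisted manifold with a
large disk is overtwisted \cite{CMP} (see also \cite{NP}), but the
product of a closed contact manifold with a small enough disk is always
tight \cite{HMP} (see also \cite{Gi}).  In this article we locate the
transition exactly for the standard overtwisted disk.

Let $\aOT = \cos r\,dz + r\sin r\,d\vartheta$ be the standard
overtwisted form on $\RR^3$, and let $\DOT = \{r\le\pi,\ z=0\}$.  For
$n\ge1$ and $C>0$, set
\begin{equation*}
  \Sigma_C = \DD^2_{\le\pi}\times(-C,C)^{2n}, \qquad
  \dD_C = \ker\Bigl(r\sin r\,d\vartheta - \sum_{j=1}^n t_j\,ds_j\Bigr) \;.
\end{equation*}
We say that a contact manifold of dimension $2n+3$ \defin{contains}
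$(\Sigma_C,\dD_C)$ if $\Sigma_C$ embeds into it with induced singular
distribution $\dD_C$.  Chiang and Niederkrüger-Eid \cite{CN} proved that
such a manifold is overtwisted once $C$ exceeds a constant that does not
depend on $n$.  Their argument gives no value for this constant.

An explicit bound was obtained recently by del~Pino and Nakamura.  It
involves the action
\begin{equation*}
  a := 2\pi\max_{0\le r\le\pi} r\sin r = 11.4335\ldots
\end{equation*}
of the closed Reeb orbit lying on $\DOT$.  They show that it suffices
for the $n$ square factors to have area $2a$ \cite[Theorem~1.2]{dPN},
and they ask for the smallest size that works \cite[Question~1.15]{dPN}.
They also report that Ajij, Eliashberg, Mj, Pancholi and Polterovich
have announced a contact homology theory that provides a lower bound.
We prove that the critical area is $a$.

\begin{maintheorem}\label{thm: cube}
  For every $n\ge1$ and $C>0$ the following statements are equivalent.
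  \begin{itemize}
  \item[(i)] $4C^2>a$, that is,
    $C>\COT:=\frac12\sqrt a = 1.6906\ldots$.
  \item[(ii)] Every contact manifold that contains $(\Sigma_C,\dD_C)$ is
    overtwisted.
  \item[(iii)] The manifold
    $\bigl(\RR^3\times(-C,C)^{2n},\,\aOT-\sum t_j\,ds_j\bigr)$ is
    overtwisted.
  \end{itemize}
  If $C<\COT$, then the standard contact space $\RR^{2n+3}$ contains
  $(\Sigma_C,\dD_C)$.
\end{maintheorem}

\begin{remarkIntro}
  \leavevmode
  \begin{itemize}
  \item[(a)] The question in \cite{dPN} concerns the germ along the
    compact set $\DOT\times\bigl([-1,1]\times[-\frac c2,\frac
    c2]\bigr)^n$, which is shown there to be overtwisted for $c=a$.  By
    Theorem~\ref{thm: cube}, it is overtwisted if and only if
    $c\ge a/2$.
  \item[(b)] The equivalence of (ii) and (iii) says that nothing is
    gained by replacing the hypersurface with a thick neighborhood,
    however large its $\RR^3$-factor is.  In dimension~$5$, the critical
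    radius of \cite[Remark~1.2]{CMP} for the form $\aOT$ is
    $\sqrt{a/\pi}$, by Theorem~\ref{thm: general} below.
  \end{itemize}
\end{remarkIntro}

The cube enters only through its symplectic size.  Let $\lambda$ be a
primitive of the standard symplectic form on $\RR^{2n}$ whose Liouville
field $Y$ is complete.  We call a connected open set $W\subset\RR^{2n}$
\defin{star-shaped} if each of its compact subsets lies in a compact
subset of $W$ that is invariant under the negative flow of $Y$.  Examples
are the cube with $\lambda=-\sum t_j\,ds_j$, and the usual star-shaped
domains with the radial primitive $\lambda_0$.  We equip
$\Sigma_W=\DD^2_{\le\pi}\times W$ with the singular distribution
$\ker(r\sin r\,d\vartheta+\lambda)$.

Write $B^{2k}(A)$ for the open ball of radius $\sqrt{A/\pi}$ in
$\RR^{2k}$.  The displacement energy $e(K)$ of a compact set
$K\subset\RR^{2n}$ is the infimum of $\int_0^1(\max F_s-\min F_s)\,ds$
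over all compactly supported Hamiltonians $F_s$ whose time-one map moves
$K$ off itself.

\begin{maintheorem}\label{thm: general}
  Let $W\subset\RR^{2n}$ be star-shaped.
  \begin{itemize}
  \item[(a)] Suppose that for some $A>a$ one of the domains
    \begin{equation*}
      B^2(A)\times\dotsm\times B^2(A), \qquad
      B^n(A)\times B^n(A)\ \text{ (for even $n$)}, \qquad B^{2n}(2A)
    \end{equation*}
    embeds symplectically into $W$.  Then every contact manifold that
    contains $\Sigma_W$ is overtwisted.
  \item[(b)] Suppose that $e(K)<a$ for every compact $K\subset W$.  Then
    every relatively compact open subset of
    $(\RR^3\times W,\,\aOT+\lambda)$ embeds into the standard contact
    space $\RR^{2n+3}$.  In particular $\RR^3\times W$ is tight.
  \end{itemize}
\end{maintheorem}

\begin{proof}[Proof of Theorem~\ref{thm: cube}]
  The open cube is symplectomorphic to $B^2(4C^2)^n$, so (i) implies
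  (ii) by Theorem~\ref{thm: general}.(a).  The manifold in (iii)
  contains $\Sigma_C$, so (ii) implies (iii).  A compact subset of the
  cube is displaced with energy less than $4C^2$ by a cut-off
  translation in the $s_1$-direction.  Thus (iii) implies (i) by
  Theorem~\ref{thm: general}.(b).  If $C<\COT$, then $\Sigma_C$ is
  relatively compact in $\RR^3\times(-\COT,\COT)^{2n}$, which gives the
  last claim.
\end{proof}

For a round ball with $n\ge2$, Theorem~\ref{thm: general} leaves a gap of
a factor~$2$, independently of the dimension.  The gap closes after
stabilizing.

\begin{corIntro}\label{cor: stable}
  Let $W\subset\RR^{2n}$ be star-shaped with Gromov width larger than
  $a$.  If $(M,\ker\alpha_M)$ contains $\Sigma_W$, then
  $(M\times\CC^n,\,\alpha_M+\lambda_0)$ is overtwisted.  In particular,
  $M$ is not an open subset of a Liouville fillable contact manifold.
\end{corIntro}
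\begin{proof}
  Rescaling $\CC^n$ shows that the product does not depend on the choice
  of $\alpha_M$.  It therefore contains $\Sigma_{W\times\CC^n}$, and
  $B^{2n}(A)\times B^{2n}(A)$ embeds into $W\times\CC^n$ for some $A>a$.
  If $M$ is an open subset of the boundary of a Liouville domain $X$,
  then $M\times\CC^n$ is an open subset of the boundary at infinity of
  the completion of $X\times\CC^n$, which is tight.
\end{proof}

Hence $\Sigma_{B^{2n}(A)}$ embeds into the standard contact space if
$A<a$, and does not if $A>a$.  We have not been able to settle the
following.

\begin{questionIntro}
  Let $n\ge2$ and $a<A\le2a$.  Is every contact manifold that contains
  $\Sigma_{B^{2n}(A)}$ overtwisted?
\end{questionIntro}

A negative answer would give a tight manifold whose product with $\CC^n$
is overtwisted.

\medskip

Finally, we can change the contact form.  Any contact form for the
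standard overtwisted structure restricts to $\DOT$, up to sign, as
$\chi\,r\sin r\,d\vartheta$ for a smooth function $\chi>0$.  Set
\begin{equation*}
  a_\chi := \int_0^{2\pi}\max_{0\le r\le\pi}
  \bigl(\chi(r,\vartheta)\,r\sin r\bigr)\,d\vartheta \;.
\end{equation*}
This number appears in \cite[Proposition~1.16]{dPN} as an upper bound for
the overtwisted size of the disk.  For cubes it is exactly the critical
area.

\begin{maintheorem}\label{thm: other forms}
  Let $W$ be star-shaped, and equip $\Sigma_W$ with the distribution
  $\ker(\chi\,r\sin r\,d\vartheta+\lambda)$.  Then
  Theorem~\ref{thm: general}.(a) holds with $a_\chi$ in place of $a$.
  If on the other hand $\sup_{K\subset W}e(K)<a_\chi$, then the
  hypersurface has a tight neighborhood in every contact manifold that
  contains it.
\end{maintheorem}

In Section~\ref{sec: compress} we adjust the compressing vector field of
\cite{CN} so that it no longer loses any width.  In
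Section~\ref{sec: dim 5} we find a loose unknot in dimension~$5$.  The
construction is built on a circle of Legendrian disks with a common
center and a common boundary.  This configuration is closely related to
the overtwisted orange of Honda--Huang \cite{HH}, which also underlies
\cite{dPN}; the new point is that it fits over a disk of area exactly $a$.
The idea of suspending a loop of contactomorphisms over a disk appears in
\cite{CPS}.  Section~\ref{sec: all dimensions} passes to higher
dimensions using the coordinates behind the Lagrangians of
Chekanov--Schlenk \cite{CS} and Polterovich \cite{Po}.  The tightness
result in Section~\ref{sec: folding} adapts the folding construction of
Lalonde--McDuff \cite{LM}.  Theorem~\ref{thm: other forms} is proved in
Section~\ref{sec: other forms}.

\subsection*{Results that we quote}

All contact structures are cooriented.  Following \cite{CMP}, a
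Legendrian is \defin{loose} if it meets some open set in a pair
contactomorphic to $(B^3\times\mathcal Op(Q),\,\Lambda_S\times Q)$.  Here
$\Lambda_S$ is a stabilized arc in a Darboux ball $B^3$, and
$\mathcal Op(Q)\subset T^*Q$ is a neighborhood of the zero section of a
closed manifold $Q$.  This is equivalent to Murphy's definition
\cite{Mu}; see \cite[Section~4.2]{MNPS}.
\begin{itemize}
\item[(F1)] A contact manifold of dimension $\ge5$ is overtwisted if and
  only if its Legendrian unknot is loose, and if and only if it contains
  a small plastikstufe with spherical core and trivial rotation
  \cite[Theorem~1.1]{CMP}.
\item[(F2)] In a connected contact manifold, a Legendrian disjoint from
  such a plastikstufe is loose \cite[Theorem~1.1]{MNPS}.
\item[(F3)] A contact manifold that contains a neighborhood of
  $\DOT\times\TT^n$ in $(\RR^3\times T^*\TT^n,\,\aOT+\lcan)$ is
  overtwisted \cite[Theorem~A and Corollary~1.1]{CN}.
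\item[(F4)] Two embeddings of a hypersurface that induce the same
  singular distribution have contactomorphic neighborhoods, by a map
  intertwining the embeddings \cite[Proposition~B.1]{CN}.  In
  Appendix~\ref{sec: boundary} we explain why this remains true for the
  hypersurfaces with boundary used here.
\item[(F5)] Liouville fillable contact manifolds, and hence the standard
  $\RR^{2n+3}$, are tight \cite{Ni,BEM}.
\end{itemize}

\section{Compressing the height without losing width}
\label{sec: compress}

From now on we write $h(r)=r\sin r$.  On $(0,\pi]$ this function has a
single critical point $r_M\approx2.03$, a non-degenerate maximum with
value $h_M=a/2\pi$.  On $\CC^n$ we use the coordinates
$w_j=\sqrt{2\rho_j}\,e^{i\phi_j}$, so that $\lambda_0=\sum\rho_j\,d\phi_j$.

Let $\eta$ be a $1$-form and $\chi$ a positive function on a manifold
$N$, and let $\Phi^Y_t$ be the Liouville flow.  The map
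\begin{equation}\label{eq: scaling}
  (x,w)\mapsto\bigl(x,\,\Phi^Y_{\ln\chi(x)}(w)\bigr)
\end{equation}
pulls $\chi\eta+\lambda$ back to $\chi\cdot(\eta+\lambda)$.  If
$\chi\le1$ and $W$ is star-shaped, it embeds $N\times W$ into itself.  The
same formula shows that for a contact manifold $N$, the germ of
$N\times T^*Q$ along $N\times Q$ does not depend on the contact form
chosen on $N$.  We will use this last fact without further comment.

\medskip

Consider a contact form $\alpha'=U\,dz+H\,d\vartheta$ on $D\times\RR$,
where $U$ and $H$ are functions on an open set $D\subset\RR^2$ that
depend only on $r$ near the origin.  We write the contact condition as
\begin{equation*}
  \Delta:=U\,\p_rH-H\,\p_rU>0 \qquad\text{for } r>0 \;.
\end{equation*}

\begin{lemma}\label{lemma: compress}
  Suppose that $D$ is the union of $\DD^2_{\le R}$ with an outer collar
  made of radial segments, that $H=0$ for $r=R$, and that $UH\ne0$ for
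  $r>R$.  Suppose also that $U\,\p_rH\ge0$ on $D$, and let $W$ be
  star-shaped.  For every compact subset $E$ of
  $(D\times\RR\times W,\,\alpha'+\lambda)$ there is a compact
  $K\subset W$ such that a contact flow moves $E$ into any given
  neighborhood of $\DD^2_{\le R}\times\{0\}\times K$.
\end{lemma}
\begin{proof}
  As in \cite[Sections~2 and~3]{CN}, set
  \begin{equation*}
    X=-z\,\p_z-\frac{UH}{\Delta}\,\p_r \;, \qquad
    g=-\frac{U\,\p_rH}{\Delta} \;.
  \end{equation*}
  Both are smooth along the axis because of the rotational symmetry.  One
  computes that $\mathcal L_X\alpha'=g\,\alpha'$, so $X+gY$ is a contact
  vector field for $\alpha'+\lambda$.

  Its flow multiplies $z$ by $e^{-t}$ and preserves $\{r\le R\}$.  On the
  circle $r=R$ we have $U\,\p_rH=\Delta>0$, so $UH>0$ on the collar, and
  the collar is attracted to this circle.  Since $g\le0$, the
  $W$-coordinate only moves backwards along $Y$.  It is thus enough to
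  take for $K$ a compact set that contains the projection of $E$ and is
  invariant under the negative flow of $Y$.
\end{proof}

The condition $U\,\p_rH\ge0$ fails for $\aOT$, which is why some width is
lost in \cite[Proposition~3.1]{CN}.  We therefore work with another
model.  Choose a smooth non-increasing function $u(r)$ that equals $1$
near $0$, equals $-1$ from slightly before $\pi$ on, and satisfies
$u(r_M)=0$ and $u'(r_M)<0$.  Then
\begin{equation*}
  \alpha=u(r)\,dz+h(r)\,d\vartheta
\end{equation*}
is a contact form on $\DD^2_{<\pi+\delta}\times\RR$ for any small
$\delta>0$, and it satisfies the assumptions of
Lemma~\ref{lemma: compress} with $R=\pi$.  For an exact symplectic
manifold $(W,\lambda)$ we set
\begin{equation*}
  M(W)=\bigl(\DD^2_{<\pi+\delta}\times\RR\times W,\;\alpha+\lambda\bigr) \;.
\end{equation*}
Near $r=0$ we use the coordinate $x=\sqrt{2h(r)}\,e^{i\vartheta}$, in which
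$\alpha=dz+\lambda_0$.

\begin{corollary}\label{cor: model}
  Let $W$ be star-shaped.  Then $M(W)$ is overtwisted if and only if
  every contact manifold that contains $\Sigma_W$ is overtwisted.
\end{corollary}
\begin{proof}
  The model contains $\Sigma_W$ at height $z=0$.  Conversely, an
  overtwisted disk in $M(W)$ is compact, so Lemma~\ref{lemma: compress}
  moves it into any neighborhood of $\Sigma_W$.  Now apply (F4).
\end{proof}

The advantage of the infinite height is the following standard fact,
which is also used in \cite{HMP}.

\begin{lemma}\label{lemma: exact}
  If $\iota\colon(W',\lambda')\to(W,\lambda)$ is an embedding between
  manifolds of the same dimension with $\iota^*\lambda=\lambda'+dF$, then
  $M(W')$ embeds into $M(W)$.
\end{lemma}
\begin{proof}
  The Reeb field of $\alpha$ is $(h'\,\p_z-u'\,\p_\vartheta)/\Delta$.  Its
  flow $\mathcal R_t$ preserves $r$ and is complete.  The embedding
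  $(y,w)\mapsto\bigl(\mathcal R_{-F(w)}(y),\iota(w)\bigr)$ pulls
  $\alpha+\lambda$ back to $\alpha+\lambda'$.
\end{proof}

\section{The unknot is loose above the critical area in dimension $5$}
\label{sec: dim 5}

Recall that the Legendrian unknot in $(\RR\times\CC^m,\,dz+\lambda_0)$ is
the Legendrian lift of the Whitney sphere
\begin{equation}\label{eq: Whitney}
  \bigl\{\tau\,(1-is)\,\xi \bigm|
  \xi\in L,\ s\in\RR,\ \abs{\xi}^2+s^2=1\bigr\} \;,
\end{equation}
where the scale $\tau>0$ and the Lagrangian subspace $L\subset\CC^m$ are
arbitrary.

\begin{proposition}\label{prop: dim 5}
  Let $\Omega$ be an open disk with an area form of total area larger
  than $a$, and with any primitive.  Then $M(\Omega)$ is overtwisted.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lemma: exact} we may assume that $\Omega\subset\CC$ is a
  round disk centered at the origin, with the form $\rho\,d\phi$.  The
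  hypothesis says that $\rho$ takes all values in $[0,h_M]$.  By (F1) it
  is enough to isotope the unknot to a loose Legendrian.

  \smallskip\noindent
  \emph{Step 1.  Reduction to curves.}  The hypersurface
  \begin{equation*}
    S=\bigl\{\rho=h(r),\ r>0\bigr\}\subset M(\Omega)
  \end{equation*}
  is smooth, also along $r=\pi$, because $h'(\pi)\ne0$.  The circle
  action $(\vartheta,w)\mapsto(\vartheta+\psi,\,e^{-i\psi}w)$ is free on
  $S$, and the contact form vanishes on its orbits.  The form thus
  descends to the $3$-manifold $V=S/\Sph^1$.

  On $V^\circ=\{r<\pi\}\subset V$ we have the coordinates $z$, $r$ and
  $c=\vartheta+\phi$, and the form is $u\,dz+h\,dc$.  More precisely, the
  contact form of $M(\Omega)$ can be written for $r,\rho>0$ as
  \begin{equation}\label{eq: product}
    u\,dz+h\,dc+(\rho-h)\,d\phi \;,
  \end{equation}
  so a neighborhood of $S\cap\{r<\pi\}$ is identified with a neighborhood
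  of $V^\circ\times\Sph^1$ in $V^\circ\times T^*\Sph^1$.  Near $r=\pi$,
  smooth coordinates on $V$ are given by $z$ and
  $v=e^{i\vartheta}w=\sqrt{2h}\,e^{ic}$, and the form is
  \begin{equation}\label{eq: near axis}
    -dz+\tfrac12\,(v_1\,dv_2-v_2\,dv_1) \;, \qquad v=v_1+iv_2 \;.
  \end{equation}

  Let $\sigma\in[0,\pi]$ be the argument of $u+ih$.  Since $\Delta>0$, it
  can replace $r$ as a coordinate on $V^\circ$, and $\sigma=\arctan h$
  near $r=0$.  Call an embedded Legendrian curve
  $\gamma\colon(-1,1)\to V$ \defin{admissible} if $z$, $c$ and $\sigma$
  extend smoothly to $t=\pm1$, if $\sigma$ has simple zeros there, and if
  $z(-1)\ne z(1)$.  Let $\Lambda_\gamma\subset M(\Omega)$ be the closure
  of the preimage of $\gamma$ in $S$.  Near each end of $\gamma$, the
  functions $z$ and $c$ are smooth functions of $h=\abs{x}^2/2$, and
  $\Lambda_\gamma$ is the smooth graph
  \begin{equation*}
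    x\mapsto(z,w)=\bigl(z(\abs{x}^2/2),\;e^{ic(\abs{x}^2/2)}\,\bar x\bigr) \;.
  \end{equation*}
  Hence $\Lambda_\gamma$ is an embedded Legendrian sphere, and smooth
  families of admissible curves give Legendrian isotopies.

  \smallskip\noindent
  \emph{Step 2.  Monotone curves give the unknot.}  A curve in $V^\circ$
  is Legendrian if and only if
  \begin{equation}\label{eq: front}
    \dot z=f\sin\sigma \;, \qquad \dot c=-f\cos\sigma
  \end{equation}
  for some function $f$.  Call an admissible curve \defin{monotone} if it
  lies in $V^\circ$ and $f>0$ on $[-1,1]$.  Conversely, take smooth
  functions $f>0$ and $\sigma$ on $[-1,1]$, where $0<\sigma<\pi$ in the
  interior and $\sigma$ has simple zeros at the endpoints.  Integrating
  \eqref{eq: front} gives a curve along which $z$ is strictly increasing,
  and thus a monotone curve.  The conditions on $(f,\sigma)$ are convex,
  so any two monotone curves are isotopic through admissible curves.

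  Consider now \eqref{eq: Whitney} in the Darboux chart $(z,x,w)$, with
  $\tau$ small and $L=\{w=\bar x\}$.  Its lift is $\Lambda_\gamma$ for a
  curve with
  \begin{equation*}
    h=\tfrac14\,\tau^2\,(1-s^4) \;, \qquad c=-2\arctan s \;,
    \qquad s\in[-1,1] \;,
  \end{equation*}
  and this curve is monotone.  Thus $\Lambda_\gamma$ is a Legendrian
  unknot for every monotone $\gamma$.

  \smallskip\noindent
  \emph{Step 3.  Crossing the axis $v=0$.}  Fix a small $t_0>0$.  For
  $\abs{t}\le t_0$ and $\epsilon$ close to $0$, define
  $\gamma_\epsilon(t)$ in the chart \eqref{eq: near axis} by
  \begin{equation*}
    v=t+i\,(t^2+\epsilon) \;, \qquad
    z=\tfrac16\,t^3-\tfrac12\,\epsilon\,t \;.
  \end{equation*}
  These curves are Legendrian, with $\dot z=\frac12(t^2-\epsilon)$.  Near
  $t=\pm t_0$ they lie in $V^\circ$ and have $f>0$.  Extend $f$ and
  $\sigma$ over $t_0\le\abs{t}\le1$, smoothly in $\epsilon$ and subject to
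  the conditions of Step~2, and integrate \eqref{eq: front}.

  The curve $\gamma_0$ is immersed and $z$ is strictly increasing along
  it, so it is admissible.  Hence $\gamma_\epsilon$ is admissible for all
  small $\epsilon$.  For $\epsilon\ne0$ it avoids the axis, and for
  $\epsilon<0$ it is monotone.  It follows that
  $\Lambda_{\gamma_\epsilon}$ is an unknot also for small $\epsilon>0$.

  \smallskip\noindent
  \emph{Step 4.  The loose chart.}  The contact structure of $V^\circ$ is
  the kernel of $dc+(u/h)\,dz$, and $u/h\colon(0,\pi)\to\RR$ is a
  diffeomorphism.  Thus $V^\circ$ is the full space of $1$-jets of
  circle-valued functions $c(z)$, with all slopes allowed.

  Let $\epsilon>0$ be small.  The front of $\gamma_\epsilon$ in the
  $(z,c)$-cylinder has exactly two cusps, at $t=\pm\sqrt\epsilon$.  Over
  the interval $\abs{z}\le\frac13\epsilon^{3/2}$ between them it has three
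  branches, parametrized by $\abs{t}\le2\sqrt\epsilon$, and elsewhere it
  is a graph.  The three branches lie in $0<c<\pi$, because $v_2>0$.
  Their slope is $dc/dz=2/\abs{v}^2$, which decreases with $\abs{t}$.  The
  middle branch is therefore steeper than the other two.  Consequently
  the first branch lies above it and the third one below it.

  The front is thus a graph with a single embedded zig-zag.  As all
  slopes are allowed, an isotopy of fronts turns this zig-zag into a
  standard stabilized arc $\Lambda_S$ in a small Darboux ball
  $B^3\subset V^\circ$.  By \eqref{eq: product}, the corresponding sphere
  meets $B^3\times\mathcal Op(\Sph^1)$ in $\Lambda_S\times\Sph^1$, so it is
  loose.
\end{proof}

\section{From dimension $5$ to all dimensions}
\label{sec: all dimensions}

Each of the three domains in Theorem~\ref{thm: general}.(a) contains the
product of a disk of area larger than $a$ with a thin neighborhood of the
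zero section of a cotangent bundle.  Since the zero section will be
closed, the width of this neighborhood plays no role.

\begin{proposition}\label{prop: polydisk}
  If $A>a$, then $M\bigl(B^2(A)^n\bigr)$ is overtwisted.
\end{proposition}
\begin{proof}
  We may assume that $n\ge2$.  Set $\rho=\rho_1$ and
  $\phi=\phi_1+\dotsm+\phi_n$, and for $j\ge2$ set $q_j=\phi_j$ and
  $p_j=\rho_j-\rho_1$.  Then
  \begin{equation*}
    \lambda_0=\rho\,d\phi+\sum_{j=2}^n p_j\,dq_j \;.
  \end{equation*}
  For small $\epsilon>0$, the rectangle
  $\Omega=\{\epsilon<\rho<\frac A{2\pi}-\epsilon,\ 0<\phi<2\pi\}$ has area
  larger than $a$, and the polydisk contains
  $\Omega\times\{\abs{p}<\epsilon\}\subset\Omega\times T^*\TT^{n-1}$.  Thus
  our manifold contains a neighborhood of $M(\Omega)\times\TT^{n-1}$ in
  $M(\Omega)\times T^*\TT^{n-1}$.

  By Proposition~\ref{prop: dim 5} and (F1), the $5$-manifold $M(\Omega)$
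  contains a plastikstufe with core $\Sph^1$, and hence a neighborhood of
  $\DOT\times\Sph^1$ in $\RR^3\times T^*\Sph^1$.  Multiplying by
  $\TT^{n-1}$ gives a neighborhood of $\DOT\times\TT^n$, and (F3) applies.
\end{proof}

\begin{proposition}\label{prop: cone}
  Let $n\ge2$ and $A>a$, and let $L\subset\CC^n$ be a Lagrangian subspace.
  If an open subset $W$ of $(\CC^n,\lambda_0)$ contains
  \begin{equation*}
    \bigl\{\zeta\,q \bigm| \zeta\in\CC,\ \pi\abs{\zeta}^2\le2A,\
    q\in L,\ \abs{q}=1\bigr\} \;,
  \end{equation*}
  then $M(W)$ is overtwisted.
\end{proposition}
\begin{proof}
  After a unitary transformation we have $L=\RR^n$.  Let
  $\Lambda_0\subset M(W)$ be the unknot \eqref{eq: Whitney} in the chart
  $(z,x,w)$, for the subspace $\RR\times\RR^n\subset\CC\times\CC^n$.  We
  choose the scale $\tau$ so small that also $A-\pi\tau^2>a$.

  Write $T^*\Sph^{n-1}=\{(q,p)\mid\abs{q}=1,\ q\cdot p=0\}$, and let
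  $\Omega=\{\tau^2/4<\rho<A/\pi,\ 0<\phi<\pi\}$.  For small $\epsilon>0$,
  define $\Psi\colon\Omega\times\{\abs{p}<\epsilon\}\to W$ by
  \begin{equation*}
    \Psi(\rho,\phi;q,p)=e^{i\phi}\,\bigl(\kappa\,q+i\,p/\kappa\bigr) \;,
    \qquad \kappa=\Bigl(\rho+\sqrt{\rho^2-\abs{p}^2}\Bigr)^{1/2} \;.
  \end{equation*}
  Then $\abs{\Psi}^2=2\rho$ and $\Psi^*\lambda_0=\rho\,d\phi-p\cdot dq$.
  The map is injective: the identity
  $\sum_j\Psi_j^2=2\,e^{2i\phi}\sqrt{\rho^2-\abs{p}^2}$ determines $\phi$,
  and then $\Psi$ determines $\rho$, $q$ and $p$.  We may thus view
  $M(\Omega)\times\{\abs{p}<\epsilon\}$ as an open subset of $M(W)$.

  The sphere $\Lambda_0$ is $O(n)$-invariant, and its $w$-coordinate is
  always a complex multiple of a real vector.  In the image of $\Psi$ the
  latter happens only for $p=0$.  Hence $\Lambda_0$ meets our open subset
  in $P\times\Sph^{n-1}$, for a non-empty Legendrian surface
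  $P\subset M(\Omega)$ that lies over $\{\rho\le\tau^2/2\}$.

  The complement of $P$ contains $M(\Omega\cap\{\rho>\tau^2\})$, which is
  overtwisted by Proposition~\ref{prop: dim 5}.  By (F1) and (F2), the
  surface $P$ has a loose chart in $M(\Omega)$, say with closed factor
  $Q$.  Its product with a neighborhood of $\Sph^{n-1}$ is a loose chart
  for $\Lambda_0$ with closed factor $Q\times\Sph^{n-1}$.  We conclude by
  (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}.(a)]
  The three domains are contractible, so their symplectic embeddings are
  exact.  By Corollary~\ref{cor: model} and Lemma~\ref{lemma: exact}, it
  suffices to show that their models are overtwisted.  For the polydisk,
  and thus in all cases with $n=1$, this is
  Proposition~\ref{prop: polydisk}.  For the other two domains apply
  Proposition~\ref{prop: cone} with a slightly smaller value of $A$.  For
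  $B^{2n}(2A)$ take $L=\RR^n$.  For $B^n(A)\times B^n(A)$ take
  $L=\{(w,\bar w)\}\subset\CC^{n/2}\times\CC^{n/2}$, and note that both
  components of $\zeta q$ then have norm $\abs{\zeta}/\sqrt2$.
\end{proof}

\section{Below the critical area the product is tight}
\label{sec: folding}

We first bring $\aOT$ into a form to which Lemma~\ref{lemma: compress}
applies.  The shear $\vartheta\mapsto\vartheta+kz$ with
$k=-\cos(r_M)/h_M$ pulls $\aOT$ back to
\begin{equation*}
  U_0\,dz+h\,d\vartheta \;, \qquad U_0=\cos r+k\,h(r) \;.
\end{equation*}
On each interval $\bigl(j\pi,(j+1)\pi\bigr)$ with $j\ge0$, the quotient
$U_0/h$ decreases from $+\infty$ to $-\infty$.  So $U_0$ has exactly one
zero $r_j$ there, and $r_0=r_M$ by the choice of $k$.

Choose a smooth function $\chi(r)$ with values in $(0,1]$ that equals $1$
on $[0,\pi]$, such that $H=\chi h$ has the following two properties: its
only critical points with $r>0$ are the $r_j$, and $\abs{H}\le h_M/2$ for
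$r\ge\pi$.  Then $U=\chi U_0$ satisfies $UH'\ge0$.  The shear and
\eqref{eq: scaling} give a contact embedding
\begin{equation}\label{eq: sheared}
  (\RR^3\times W,\;\aOT+\lambda)\hookrightarrow
  (\RR^3\times W,\;U\,dz+H\,d\vartheta+\lambda) \;.
\end{equation}

\begin{proposition}\label{prop: embed}
  Let $K\subset\RR^{2n}$ be compact with $e(K)<a$, and let $R>\pi$.  There
  are an open neighborhood $O$ of $K$ and an embedding
  \begin{equation*}
    \iota\colon\DD^2_{<R}\times O\to
    \bigl(\RR\times\CC\times\RR^{2n},\;dz+\lambda_0+\lambda\bigr)
  \end{equation*}
  that pulls the contact form back to $H\,d\vartheta+\lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: general}.(b)]
  Let $E\subset\RR^3\times W$ be compact.  Apply \eqref{eq: sheared}, and
  then Lemma~\ref{lemma: compress} with a radius $j\pi$ that is large
  enough.  This moves $E$ into any given neighborhood of
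  $\DD^2_{\le j\pi}\times\{0\}\times K$, for some compact $K\subset W$.  By
  Proposition~\ref{prop: embed} with $R>j\pi$ and by (F4), some such
  neighborhood embeds into
  $(\RR\times\CC\times\RR^{2n},\,dz+\lambda_0+\lambda)$.  This is the
  standard contact space, because $\lambda$ differs from the radial
  primitive by an exact form.  Tightness follows from (F5), since
  overtwisted disks are compact.
\end{proof}

To prove Proposition~\ref{prop: embed} we have to continue the polar
coordinates $x=\sqrt{2\mu}\,e^{i\vartheta}$ of the plane to negative values
of $\mu$.  The area of the missing disk is used to displace $K$.

\begin{lemma}\label{lemma: fold}
  Let $K\subset\RR^{2n}$ be compact with $e(K)<2\pi b$, and let $d>0$.
  There are an open neighborhood $O$ of $K$ and a symplectic embedding
  \begin{equation*}
    \Phi\colon\bigl([-d,b]\times\Sph^1\times O,\;
    d\mu\wedge d\vartheta+d\lambda\bigr)\to\CC\times\RR^{2n}
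  \end{equation*}
  such that $\Phi(\mu,\vartheta,w)=(\sqrt{2\mu}\,e^{i\vartheta},w)$ for $\mu$
  close to $b$, and such that the image of $\Phi$ is disjoint from
  $\{\abs{x}^2>2b\}\times O$.
\end{lemma}
\begin{proof}
  Choose a compactly supported Hamiltonian $F_s$ that vanishes for
  $s\notin(0,1)$, has energy less than $2\pi b$, and whose flow
  $\varphi_s$ displaces an open neighborhood $O$ of $K$.  With the
  convention $\iota_{X_s}d\lambda=-dF_s$, the map
  \begin{equation*}
    \Theta(s,y,w)=\bigl(s,\;y+F_s(\varphi_s(w)),\;\varphi_s(w)\bigr)
  \end{equation*}
  is a symplectomorphism of $(\RR^2\times\RR^{2n},\,ds\wedge dy+d\lambda)$.
  It is the identity for $s\le0$, and it equals
  $\mathrm{id}\times\varphi_1$ for $s\ge1$.  For small $\epsilon>0$, the set
  \begin{equation*}
    E=\bigl\{0\le s\le1,\ \min F_s-\epsilon\le y\le\max F_s+\epsilon\bigr\}
  \end{equation*}
  has area less than $2\pi b$.  Choose a smooth closed disk
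  $\mathcal B\subset\RR^2$ of area $2\pi b$ that contains $E$ in its
  interior and meets the strip $\{\abs{y}\le\epsilon\}$ in a rectangle
  $[s_-,s_+]\times[-\epsilon,\epsilon]$.  We identify $\RR^2$ with $\CC$ by
  an area-preserving diffeomorphism that takes $\mathcal B$ to
  $\{\abs{x}^2\le2b\}$.

  Let $N\subset\mathcal B$ be a thin half-open collar of $\p\mathcal B$ that
  is disjoint from $E$ and meets the strip in two rectangles, one near
  $s_-$ and one near $s_+$.  Let $T=(s_-,\infty)\times(-\epsilon,\epsilon)$.
  Glue $T$ to $N$ along the rectangle near $s_-$ only.  The result is a
  half-open annulus $\mathcal A$ of infinite area.  By Moser's theorem,
  $[-d,b]\times\Sph^1$ has an area-preserving embedding into $\mathcal A$
  that is given by the polar coordinates near $\mu=b$.

  Map $\mathcal A\times O$ to $\RR^2\times\RR^{2n}$ by the inclusion on
  $N\times O$ and by $\Theta$ on $T\times O$.  The two maps agree where the
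  pieces are glued.  The set $\Theta(T\times O)$ consists of three parts.
  For $s\le0$ it is a product lying over $\mathcal B$, and it meets
  $N\times O$ only in the glued region.  For $0\le s\le1$ it lies over
  $E\subset\mathcal B\setminus N$.  For $s\ge1$ it lies in
  $\RR^2\times\varphi_1(O)$, which is disjoint from $\RR^2\times O$.  Our
  map is therefore injective and misses
  $(\RR^2\setminus\mathcal B)\times O$.  Composing it with the embedding of
  $[-d,b]\times\Sph^1$ gives $\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: embed}]
  Choose $b\in(h_M/2,h_M)$ with $e(K)<2\pi b$, and apply
  Lemma~\ref{lemma: fold} with $d=h_M$.  The form
  $\Phi^*(\lambda_0+\lambda)-\mu\,d\vartheta-\lambda$ is closed and vanishes
  near $\mu=b$.  It thus equals $dG$ for a function $G$ that vanishes near
  $\mu=b$.  After shrinking $O$ we may assume that $G$ is bounded.  Let
  $r_b\in(r_M,\pi)$ be the radius with $h(r_b)=b$.  Then $-d<H<b$ for all
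  $r>r_b$.

  Choose a smooth non-increasing function $\zeta(r)$ with $\zeta'(r_j)<0$
  for all $j$, whose derivative is supported in small intervals around the
  $r_j$.  We require that $H\ne0$ on these intervals, that $H>b$ on the one
  around $r_0=r_M$, and that $\zeta(0)-\zeta(r_b)>\sup\abs{G}$.  The curve
  $r\mapsto\bigl(\zeta(r),H(r)\bigr)$ is then an injective immersion for
  $r>0$, because $H'\ne0$ wherever $\zeta'=0$.  Set
  \begin{equation*}
    \tilde\vartheta=\vartheta-\int_0^r\frac{\zeta'}{H} \;,
    \qquad\text{so that}\qquad
    d\zeta+H\,d\tilde\vartheta=H\,d\vartheta \;,
  \end{equation*}
  and define
  \begin{equation*}
    \iota(r,\vartheta,w)=
    \begin{cases}
      \bigl(\zeta(r),\;\sqrt{2H(r)}\,e^{i\tilde\vartheta},\;w\bigr)
      & \text{if } r\le r_b \;,\\[2pt]
      \bigl(\zeta(r)-G(H(r),\tilde\vartheta,w),\;
      \Phi(H(r),\tilde\vartheta,w)\bigr)
      & \text{if } r\ge r_b \;.
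    \end{cases}
  \end{equation*}
  The two formulas agree near $r_b$.  Each of them is an injective
  immersion that pulls $dz+\lambda_0+\lambda$ back to
  $H\,d\vartheta+\lambda$.

  It remains to compare a point with $r<r_b$ to the points with
  $r\ge r_b$.  If $H(r)>b$, its image projects into
  $\{\abs{x}^2>2b\}\times O$, which the image of $\Phi$ avoids.  If
  $H(r)\le b$, its image has height $z=\zeta(0)$, whereas the second
  formula gives heights at most $\zeta(r_b)+\sup\abs{G}<\zeta(0)$.  Hence
  $\iota$ is injective.  It is defined on $\DD^2_{\le R}\times O$, so it
  becomes an embedding after replacing $O$ by a relatively compact open
  neighborhood of $K$.
\end{proof}

\section{Other contact forms on the overtwisted disk}
\label{sec: other forms}

For $H=\chi h$ with $\chi$ a smooth positive function on $\DD^2_{\le\pi}$,
let $\Sigma(H)$ denote $\Sigma_W$ with the distribution
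$\ker(H\,d\vartheta+\lambda)$.  If $H_1\le H_2$, then \eqref{eq: scaling}
embeds $\Sigma(H_2)$ into $\Sigma(H_1)$, respecting the distributions.

We call $H$ \defin{unimodal} if $\chi$ is constant near the origin and if
every function $H(\cdot,\vartheta)$ has a single critical point in
$(0,\pi]$, which is a non-degenerate maximum.

\begin{lemma}\label{lemma: unimodal}
  Let $H=\chi h$ be unimodal with $a_\chi=a$, and extend it slightly beyond
  $r=\pi$.  For small $\delta$, the manifold
  $(\DD^2_{<\pi+\delta}\times\RR,\,\alpha)$ is strictly contactomorphic to
  one of the form $(D\times\RR,\,U\,dz+H\,d\vartheta)$ that satisfies the
  assumptions of Lemma~\ref{lemma: compress} with $R=\pi$.
\end{lemma}
\begin{proof}
  The function $m(\vartheta)=\max_rH(r,\vartheta)$ is smooth and has
  integral $2\pi h_M$.  Define $\psi(r,\vartheta)=(r',\vartheta')$ by
  \begin{equation*}
    \frac{h(r')}{h_M}=\frac{H(r,\vartheta)}{m(\vartheta)} \;, \qquad
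    \vartheta'=\frac1{h_M}\int_0^\vartheta m \;,
  \end{equation*}
  where $r'$ is increasing in $r$.  By the Morse lemma with parameters,
  $\psi$ is a diffeomorphism from $D\setminus\{0\}$ to
  $\DD^2_{<\pi+\delta}\setminus\{0\}$, for a suitable neighborhood $D$ of
  $\DD^2_{\le\pi}$.  It satisfies $\psi^*(h\,d\vartheta)=H\,d\vartheta$.  The
  function $U=u\circ\psi$ equals $1$ near the origin, and
  $U\,\p_rH\ge0$.

  To make $\psi$ smooth at the origin, take a small round disk on which
  $u=1$.  By Stokes' theorem, its area for $d(h\,d\vartheta)$ equals the
  area of the corresponding disk in $D$ for $d(H\,d\vartheta)$.  We can thus
  change $\psi$ inside that disk to an area-preserving diffeomorphism
  $\psi'$.  Then ${\psi'}^*(h\,d\vartheta)=H\,d\vartheta+dG$ for a function
  $G$ supported in that disk, and the required map is
  $(y,z)\mapsto\bigl(\psi'(y),\,z-G(y)\bigr)$.
\end{proof}

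\begin{proof}[Proof of Theorem~\ref{thm: other forms}]
  Multiplying $\chi$ by a constant and moving $W$ by the Liouville flow
  rescales $a_\chi$, $A$ and all displacement energies by the same factor.
  We may therefore assume that $a_\chi<a<A$ in the first case, and that
  $\sup_Ke(K)<a<a_\chi$ in the second.  Write $H=\chi h$.

  In the first case, choose a smooth function
  $m(\vartheta)>\max_rH(r,\vartheta)$ with integral $a$.  Let
  $g_\vartheta\colon[0,h_M]\to[0,m(\vartheta)]$ be a smooth family of
  increasing diffeomorphisms that agree with $s\mapsto\kappa s$ until their
  value exceeds $\max_rH(r,\vartheta)$, for a large constant
  $\kappa\ge\max\chi$.  Then $\tilde H=g_\vartheta\circ h$ is unimodal, and
  $\tilde H\ge H$.  A contact manifold that contains $\Sigma(H)$ thus
  contains $\Sigma(\tilde H)$.  By Lemma~\ref{lemma: unimodal},
  Lemma~\ref{lemma: compress} and (F4), it contains every relatively
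  compact open subset of $M(W)$.  This model is overtwisted by
  Theorem~\ref{thm: general}.(a).

  In the second case, there is a smooth function $\varrho(\vartheta)$ with
  values in $(0,\pi)$ such that
  $\int H(\varrho(\vartheta),\vartheta)\,d\vartheta>a$; it is obtained by
  smoothing a step function.  Choose a smooth function $m$ with integral
  $a$ and $0<m(\vartheta)<H(\varrho(\vartheta),\vartheta)$.  Let
  $\tau_\vartheta$ be a smooth family of diffeomorphisms of $[0,\pi]$ that
  are the identity near the endpoints and send $\varrho(\vartheta)$ to
  $r_M$.  Take increasing diffeomorphisms
  $g_\vartheta\colon[0,h_M]\to[0,m(\vartheta)]$ that agree with
  $s\mapsto\epsilon s$ outside a small neighborhood of $h_M$.  If
  $\epsilon$ and this neighborhood are small enough, then
  $\tilde H=g_\vartheta\circ h\circ\tau_\vartheta$ is unimodal and
  $\tilde H\le H$.  Thus $\Sigma(H)$ embeds into $\Sigma(\tilde H)$, and
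  by Lemma~\ref{lemma: unimodal} into $M(W)$.  This model is tight by
  Theorem~\ref{thm: general}.(b) and Corollary~\ref{cor: model}.  The claim
  now follows from (F4).
\end{proof}

\appendix

\section{The contact germ along a hypersurface with boundary}
\label{sec: boundary}

In \cite{CN}, statement (F4) is applied to hypersurfaces with boundary
after attaching a collar on which the two distributions still agree.  For
$\Sigma=\DD^2_{\le\pi}\times W$ with $\beta=H\,d\vartheta+\lambda$, no such
collar is needed.  We go through the three steps of the proof in
\cite[Appendix~B]{CN}.

\emph{Normalizing the forms.}  Let $\beta'$ be the pull-back to $\Sigma$ of
a contact form, with $\ker\beta'=\ker\beta$.  We need to know that
$\beta'=f\beta$ for a smooth function $f$ without zeros.  This is clear
where $\beta\ne0$.  Near a zero of $\beta$, some coefficient $g$ of
$\lambda$ has non-zero differential, because $d\lambda\ne0$.  As $g$ is a
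function on $W$, its zero set is transverse to $\p\Sigma$.  The
corresponding coefficient of $\beta'$ vanishes on this set, so it equals
$fg$ with $f$ smooth up to the boundary.  By continuity, $\beta'=f\beta$.
At a zero of $\beta$ we have $d\beta'=f\,d\beta$, and $d\beta'\ne0$ by the
contact condition, so $f\ne0$.  We can therefore choose contact forms
$\alpha_0$ and $\alpha_1$ near the two images that both pull back to
$\beta$.

\emph{The linear isomorphism.}  The bundle isomorphism of
\cite[Lemma~B.4]{CN} between the two ambient tangent bundles along $\Sigma$
is built by pointwise linear algebra and a partition of unity.  This works
equally well at boundary points.

\emph{The Moser trick.}  Extend the two embeddings, and the bundle
isomorphism, smoothly over a collar, with no condition on the contact
forms there.  This gives a diffeomorphism between neighborhoods of the two
images.  After identifying them, $\alpha_0$ and $\alpha_1$ agree at all
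points of $\Sigma$.  Their linear interpolation is contact along $\Sigma$,
and hence near $\Sigma$.  The Moser vector field vanishes on $\Sigma$, so
its flow exists up to time~$1$ on a neighborhood of $\Sigma$, including
its boundary.

\end{document}
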